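# The hopcount in weighted random graphs with finite mean and infinite variance degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first passage percolation on random graphs with $N$ nodes whose degrees follow a power law with exponent $\tau\in(2,3)$. The edge lengths are i.i.d., with a density that behaves like $t^{a-1}$ at zero for some $a>0$. We prove that the number of edges on the shortest route between two typical nodes satisfies a central limit theorem, with mean and variance explicit multiples of $\log N$. This was known only for exponential lengths on the configuration multigraph.

We find two universality classes. The uniform simple graph, the erased configuration model and the rank-one inhomogeneous random graphs share one pair of constants, and the configuration model has another. For uniform or exponential lengths, the hopcount is about $\frac{\tau-1}{2}\log N$ in the simple graphs and $\frac{2(\tau-2)}{\tau-1}\log N$ in the multigraph.

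*AMS subject classifications.* Primary 05C80; secondary 60J80, 60K35.

## 1 Introduction

Many real networks have power-law degrees with an exponent $\tau$ between 2 and 3. Van der Hofstad, Hooghiemstra and Znamenski [14] showed that in the configuration model with such degrees, the graph distance between typical nodes is $2\log\log N/|\log(\tau-2)|$ up to bounded fluctuations, whose law they identified. Their aim was to understand the hopcount in the Internet.

Traffic, however, follows the cheapest route, which need not have the fewest edges. The standard model for this gives the edges i.i.d. lengths and counts the edges on the shortest route. For finite variance degrees, under a mild extra moment condition, this hopcount satisfies a central limit theorem for every continuous length distribution, whether or not the graph is required to be simple [9]. For $\tau\in(2,3)$, a central limit theorem has been available only for exponential lengths, and only on the configuration multigraph [7].

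This paper removes both restrictions. It also shows that the constants of [7] depend on the presence of parallel edges. Erasing these edges changes no graph distance, yet it changes the hopcount to leading order.

Section 1.1 defines the models and Section 1.2 states the results. Section 1.3 discusses related work, and Section 1.4 explains the constants informally.

### 1.1 Model definition

Let $D_1,\dots,D_N$ be i.i.d. copies of a random variable $D\ge1$ with mean $\mu$, and let $L_N=\sum_iD_i$. In the first three models below $D$ is integer valued, and an extra node of degree 1 is added if the total degree is odd.

* **CM**, the configuration model. Node $i$ has $D_i$ stubs, and the stubs are paired uniformly at random.
* **ECM**, the erased configuration model. From CM, delete the loops and keep one edge from each bundle of parallel edges, chosen without regard to length.
* **UG**, the uniformly random simple graph with degrees $D_1,\dots,D_N$. It exists with probability tending to one.
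* **IRG**, the rank-one inhomogeneous random graph. Each pair $ij$ is independently an edge with probability $g(D_iD_j/L_N)$. Here $g:[0,\infty)\to[0,1]$ is concave and nondecreasing, and $g(x)=x+O(x^2)$.

The choices $g(x)=\min(x,1)$, $1-e^{-x}$ and $x/(1+x)$ give the Chung–Lu, Norros–Reittu and generalized random graphs. We call ECM, UG and IRG the *simple models*.

The edges have i.i.d. lengths with density $f$ on $(0,\infty)$ and distribution function $F$.

**Assumption 1.1.** There are $\tau\in(2,3)$ and $a,\eta,c_D,c_f>0$ such that, as $x\to\infty$ and $t\downarrow0$,
$$
\mathbb P(D>x)=c_Dx^{1-\tau}\bigl(1+O(x^{-\eta})\bigr),\qquad f(t)=c_ft^{a-1}\bigl(1+O(t^\eta)\bigr).
$$

This covers exponential, gamma, beta and Weibull lengths, and uniform lengths on $(0,1)$.

### 1.2 Main results

If nodes 1 and 2 are connected, there is almost surely a unique path of least total length between them. Let $W_N$ be its length and $H_N$ its number of edges, the *hopcount*. With $\Psi=\Gamma'/\Gamma$, put
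$$
\alpha=\tau-2,\qquad b=\frac{a\alpha}{1-\alpha},\qquad m_1=\Psi(a+b)-\Psi(b),\qquad m_2=\Psi'(b)-\Psi'(a+b),
$$
$$
\kappa_1=\frac1{(a+b)m_1},\qquad \kappa_2=\frac{m_2}{(a+b)m_1^3}.
$$
Let $V^{(1)},V^{(2)},\mathcal N$ be independent. Here $\mathcal N$ is standard normal, and $V^{(i)}$ is the explosion time of the branching process of Section 2, conditioned on survival.

**Theorem 1.2 (Hopcount in the configuration model).** *Under Assumption 1.1, in CM and conditionally on 1 and 2 being connected,*
$$
\left(\frac{H_N-\frac{2\kappa_1}{\tau-1}\log N}{\sqrt{\frac{2\kappa_2}{\tau-1}\log N}},\;W_N\right)\xrightarrow{d}\bigl(\mathcal N,\,V^{(1)}+V^{(2)}\bigr).
$$

**Theorem 1.3 (Hopcount in simple graphs).** *Under Assumption 1.1, in each of ECM, UG and IRG, and conditionally on 1 and 2 being connected,*
$$
\left(\frac{H_N-\bigl(\kappa_1+\frac{3-\tau}{2a}\bigr)\log N}{\sqrt{\bigl(\kappa_2+\frac{3-\tau}{2a^2}\bigr)\log N}},\;W_N\right)\xrightarrow{d}\bigl(\mathcal N,\,V^{(1)}+V^{(2)}\bigr).
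$$

Thus the constants depend only on $\tau$, on $a$, and on whether parallel edges are allowed. The mean in Theorem 1.3 is always the larger one. Indeed, this is equivalent to $m_1>2a/(a+2b)$, and $\Psi'(x)>1/x$ gives $m_1>\log(1+a/b)>2a/(a+2b)$.

For $a=1$ we have $m_1=1/b$ and $m_2=1/b^2$, so that $\kappa_1=\kappa_2=\tau-2$.

**Corollary 1.4 (Positive density at zero).** *If $a=1$, then conditionally on connection $(H_N-\lambda\log N)/\sqrt{\lambda\log N}\xrightarrow{d}\mathcal N$. Here $\lambda=2(\tau-2)/(\tau-1)$ in CM, and $\lambda=(\tau-1)/2$ in the simple models.*

### 1.3 Related work

The closest result is that of Bhamidi, van der Hofstad and Hooghiemstra [7], who obtained the limit in Theorem 1.2 for exponential lengths by using the memoryless property. The same authors treated general lengths with finite variance degrees in [9]. In [8] they studied $\tau\in(1,2)$, where the hopcount is tight and its limit law already differs between CM and ECM.

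For $\tau\in(2,3)$ and general lengths, most earlier work concerns $W_N$. Baroni, van der Hofstad and Komjáthy [3] proved that in CM it converges to a sum of two explosion times whenever the local branching process explodes, so that part of Theorem 1.2 is known. Non-explosive lengths are studied in [4] and by Adriaans and Komjáthy [1], whose results are the same for CM and ECM. To our knowledge, the case in [7] was the only explosive case with $\tau\in(2,3)$ in which the hopcount was known, even to first order.

Several ingredients come from earlier work. Explosion, its fixed-point equation and the greedy construction of a fast ray are studied in [2, 12]. The scale $N^{(3-\tau)/2}$, which governs our simple models, was found for percolation by Bhamidi, Dhara and van der Hofstad [5]. The factors $1/a$ and $1/a^2$ in Theorem 1.3 are those of the complete graph [6]. Counting paths below a barrier is a standard device for branching random walks. Lemma A.1 is a variant of a switching estimate of Gao and Ohapkin [11].

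We do not treat the slowly varying corrections to the degree tail allowed in [14], or lengths whose density vanishes at zero faster than every power.

### 1.4 Explanation of the constants

This subsection is heuristic. The shortest route leaves each endpoint along the ray on which the local branching process explodes. At each step of this ray, the time left until explosion is multiplied by approximately a Beta$(b,a)$ variable. As a result, reaching degree $y$ takes about $\kappa_1\log y$ hops.

In CM the climb continues to the maximal degree $N^{1/(\tau-1)}$, where parallel edges provide very short connections. In a simple graph it stops paying off at degree $\sqrt N$. There are about $n=N^{(3-\tau)/2}$ nodes of that degree, and crossing them takes a further $a^{-1}\log n$ hops. For $a=1$ and the Internet exponent $\tau=2.25$ used in [14], the hopcount is about $0.4\log N$ in CM and $0.625\log N$ in a simple graph.

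### 1.5 Organization of the paper

Section 2 analyses the exploding ray. Section 3 states the coupling between the graph and two branching processes. Section 4 proves the theorems, subject to a proposition on the high-degree core that is proved in Section 5. The coupling results are proved in the Appendix.

We write **whp** for "with probability tending to one". The positive constants $c,C$ may change from line to line, and $\eta$ may be decreased.

## 2 Explosive branching processes with infinite mean

Each individual $x$ has an independent *size* $D_x$. The size of the root is distributed as $D$, and all other sizes have the size-biased law $w\,\mathbb P(D\in dw)/\mu$. For CM, ECM and UG, the number $B_x$ of children is $D_x$ for the root and $D_x-1$ otherwise. For IRG it is Poisson with mean $D_x$. Each child is born after its parent, with an independent delay of density $f$. Let $q>0$ be the survival probability.

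For a non-root individual, $\mathbb P(D_x>w)=cw^{-\alpha}(1+O(w^{-\eta}))$. Put $h(u)=1-\mathbb E(1-u)^{B_x}$. Integration by parts gives, for small $u$ and some $c_h>0$,
$$
\begin{gathered}
h'(u)=\alpha c_hu^{\alpha-1}(1+O(u^\eta)),\\
\mathbb E\bigl[(D_x+B_x)B_x(1-u)^{B_x-1}\bigr]\le Cu^{\alpha-2},\qquad
\mathbb E[B_x;D_x<y]\le Cy^{1-\alpha}.
\end{gathered}\tag{2.1}
$$
Assumption 1.1 also gives
$$
F^{*j}(t)\le\frac{(Ct^a)^j}{\Gamma(aj+1)}\quad(t\text{ small}),\qquad F(t+u)\le C\bigl(F(t)+F(u)\bigr)\quad(t,u\ge0).\tag{2.2}
$$

Let $V(x)$ be the infimum of the total delay over infinite lines of descent from $x$. Its value $V$ at the root is the *explosion time*. By König's lemma, only finitely many individuals are born by any time smaller than $V$. The time scale of an individual of size $y$ is
$$
t_y=y^{-1/(a+b)},\qquad\text{so that}\qquad t_y^a=y^{\alpha-1},\quad t_y^b=y^{-\alpha}.
$$

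**Lemma 2.1.** *If $D_x\ge y\ge2$ and $ut_y\le1$, then $\mathbb P(V(x)>ut_y\mid D_x)\le Ce^{-cu^a}$.*

**Proof.** Let $y_j=2^jy$. An individual of size at least $y_j$ has no child of size at least $y_{j+1}$ within time $vt_{y_j}\le1$ with probability at most
$$
\exp\bigl(-cy_j^{1-\alpha}v^at_{y_j}^a\bigr)=e^{-cv^a}.
$$
Apply this successively with $v=c'(j+1)u$, where $c'$ is chosen so that $\sum_{j\ge0}c'(j+1)t_{y_j}=t_y$. Then sum the failure probabilities. ∎

For a non-root $x$, let $\varphi(t)=\mathbb P(V(x)\le t)$ and $\psi=\varphi*f$. Since $V(x)$ is the minimum over the children $x'$ of the delay of $x'$ plus $V(x')$,
$$
\varphi=h(\psi).\tag{2.3}
$$

**Lemma 2.2.** *The function $\varphi$ is absolutely continuous. For some $c_*>0$, as $t\downarrow0$,*
$$
\varphi'(t)=c_*bt^{b-1}(1+O(t^\eta)).
$$
*Consequently $\psi(t)\asymp t^{a+b}$ and $\psi'(t)\asymp t^{a+b-1}$.*

**Proof.** Lemma 2.1 gives $\varphi(Ct_y)\ge cy^{-\alpha}$, that is, $\varphi(t)\ge ct^b$. From (2.3) we get $\varphi(t)\le C(\varphi(t)t^a)^\alpha$, that is, $\varphi(t)\le Ct^b$.

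Let $c_*>0$ solve $c_*=c_h\bigl(c_*c_f\mathrm B(b+1,a)\bigr)^\alpha$, where $\mathrm B$ is the beta function. The quantity
$$
M(t)=\sup_{v\le t}\Bigl|\log\frac{\varphi(v)}{c_*v^b}\Bigr|
$$
is finite. Since $\alpha(a+b)=b$, equation (2.3) gives $M(t)\le\alpha M(t)+Ct^\eta$. Hence
$$
\varphi(t)=c_*t^b(1+O(t^\eta)).\tag{2.4}
$$

The function $\psi$ is absolutely continuous, hence so is $\varphi$, and $\varphi'=h'(\psi)\,(\varphi'*f)$. Put $r(t)=\varphi'(t)/(c_*bt^{b-1})$, and let $\beta,\beta_1,\beta_2,\dots$ be i.i.d. Beta$(b,a)$. By (2.1) and (2.4), the last identity reads $r(t)=(1+O(t^\eta))\,\mathbb E\,r(t\beta)$. Iterating a fixed number $j>2/a$ of times gives
$$
r(t)=(1+O(t^\eta))\int_0^\infty r(te^{-u})e^{-bu}Q(u)\,du,
$$
where $e^{-bu}Q(u)$ is the density of $-\log(\beta_1\cdots\beta_j)$.

The Laplace transform of $Q$ is $(\mathrm B(w,a)/\mathrm B(b,a))^j$, which is $O(|w|^{-aj})$ on the line $\operatorname{Re}w=b/2$. By inversion, $Q$ is $C^1$, with $Q(0)=0$ and $|Q(u)|+|Q'(u)|\le Ce^{bu/2}$. By (2.4),
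$$
\int_u^\infty r(te^{-v})e^{-bv}\,dv=\frac{e^{-bu}}b(1+O(t^\eta)).
$$
Integration by parts now gives $r(t)=1+O(t^\eta)$. ∎

The number $\mathbb P(V(x)<\infty)$ is a positive fixed point of $h$, so $V<\infty$ almost surely on survival. On this event, start at the root and repeatedly move to the minimizing child, which is unique. This defines the *ray* $x_0,x_1,\dots$. Put $V_k=V(x_k)$. The total delay of the ray is $V-\lim_kV_k$ and cannot be less than $V$, so $V_k\downarrow0$.

Conditioning on the minimizing child shows that $(V_k)$ is a Markov chain. It also shows the following, given $V_0,\dots,V_k$ with $k\ge1$ and $V_k=v$.

* **(S1)** The law of $(D_{x_k},B_{x_k})$ is tilted by $B_{x_k}(1-\psi(v))^{B_{x_k}-1}/h'(\psi(v))$.
* **(S2)** The children of $x_k$ off the ray, with their delays and descendants, are i.i.d. Each is conditioned not to cause an explosion within time $v$ of the birth of $x_k$.
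* **(S3)** $V_{k+1}$ has density $f(v-w)\varphi'(w)/\psi'(v)$ at $w\in(0,v)$.

**Proposition 2.3 (Hops along the ray).** *Let $K(t)=\min\{k:V_k\le t\}$. Conditionally on survival, as $y\to\infty$,*
$$
\left(\frac{K(t_y)-\kappa_1\log y}{\sqrt{\kappa_2\log y}},\;V\right)\xrightarrow{d}(\mathcal N,V),
$$
*where $\mathcal N$ is independent of $V$. Moreover $K(t/M)-K(Mt)=O_{\mathbb P}(1)$ as $t\downarrow 0$, for fixed $M\ge1$.*

**Proof.** By Lemma 2.2, the density in (S3) is $1+O(v^\eta)$ times that of $v\beta$. So, given $V_0,\dots,V_k$ with $V_k=v$ small, the rest of the chain can be coupled with $(v\beta_1\cdots\beta_i)_{i\ge1}$. The coupling fails with probability at most
$$
C\sum_{i\ge0}\mathbb E(v\beta_1\cdots\beta_i)^\eta\le Cv^\eta.
$$
The variable $-\log\beta$ has mean $m_1$ and variance $m_2$, and $\log(1/t_y)=(\log y)/(a+b)$. Apply the renewal central limit theorem [10, XI.5], and then let $k\to\infty$. The same coupling gives the last claim. ∎

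## 3 The growth of the shortest path trees

### 3.1 Stopping at the hubs

Fix $A\ge1$ and let $y$ be large. A *hub* is an individual of size at least $y$ whose strict ancestors all have size less than $y$. Remove all strict descendants of hubs. Let $U$ be the birth time of the first hub, and let $\mathcal T$ be the tree of remaining individuals born by the *horizon* $U+At_y$.

The members of $\mathcal T$ that are not hubs are *inner*. For inner $x$, let $\rho_x$ be its age at the horizon. For every other node put $\rho_x=0$. Let $\xi(u)$ be the conditional expectation, given $\mathcal T$, of the number of children born to inner nodes within time $u$ after the horizon.

**Proposition 3.1 (The stopped tree).** *Conditionally on survival, the following hold as $y\to\infty$.*

*(a) We have $0<V-U=O_{\mathbb P}(t_y)$, the tree $\mathcal T$ contains $O_{\mathbb P}(1)$ hubs, and for $u=o(1)$,*
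$$
|\mathcal T|+\sum_{x\in\mathcal T}D_xF(\rho_x)=O_{\mathbb P}(y^\alpha),\qquad\sum_{x\in\mathcal T}D_x=O_{\mathbb P}(y),\qquad\xi(u)=O_{\mathbb P}(y^\alpha+yu^a).
$$

*(b) All hubs in $\mathcal T$ have generation $K(t_y)+O_{\mathbb P}(1)$.*

### 3.2 Bounds on the coupling

We build a *glued graph* $\widehat G$. Take two independent branching processes conditioned on survival, with stopped trees $\mathcal T^{(1)},\mathcal T^{(2)}$. Their roots are nodes 1 and 2, sizes play the role of the $D_i$, and delays are edge lengths. Add *fresh* nodes with i.i.d. sizes distributed as $D$ until there are $N$ nodes, and label the non-roots at random. The remaining edges are added as follows.

* For CM, pair the stubs not used by the trees uniformly at random. A new edge $xx'$ gets a length with density $f$, conditioned to exceed $\rho_x+\rho_{x'}$. (If this event has probability zero, use any larger length.)
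* For UG do the same, with the pairing conditioned to make the whole graph simple.
* For ECM, apply the erasure to the glued CM.
* For IRG, treat each pair $xx'$ that is not a tree edge as in the original model, conditioned on having no edge of length at most $\rho_x+\rho_{x'}$.

The *net length* of an edge or path from $x$ to $x'$ is its length minus $\rho_x+\rho_{x'}$. Let $G$ denote the original weighted graph.

**Proposition 3.2 (Coupling).** *Let $y\to\infty$, with $y=o(N^{1/(\tau-1)})$ for CM and $y=o(\sqrt N)$ for the simple models. Uniformly over events $\mathcal E$,*
$$
\mathbb P(G\in\mathcal E)\ge q^2\,\mathbb P(\widehat G\in\mathcal E)-o(1).
$$

Put $g(x)=1-e^{-x}$ for ECM and $g(x)=x/(1+x)$ for UG. In all simple models write $g_{xx'}=g(D_xD_{x'}/\mu N)$. From now on $\xi(u)$ is summed over both trees.

**Proposition 3.3 (Edges of the glued graph).** *Consider a simple model with $N^{1/3}\le y=o(\sqrt N)$. There is $\varepsilon=N^{-c}$ for which the following hold.*

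*(a) Whp all sizes are at most $\varepsilon N$, and no new edge joins two nodes of the trees.*

*(b) Condition on the trees and all sizes, outside an event of probability $o(1)$. Distinct fresh nodes $x_1,\dots,x_j$, with $1\le j\le\log^3N$, form a path with probability at most $\prod_{i<j}(1+\varepsilon)g_{x_ix_{i+1}}$. One may also require that the path extends at one or both ends to distinct nodes of the trees. For each such extension at $x\in\{x_1,x_j\}$, the bound is multiplied by*

* *$2g_{xx'}$, for an edge to a given hub $x'$;*
* *$C\xi(u)D_x/N$, for an edge of net length at most $u$ to any inner node.*

*(c) Let $\mathcal C$ consist of the hubs and the fresh nodes of size at least $N^{1/3}$. Given the trees and sizes, the graph can be coupled with independent uniform variables $Y_{xx'}$ so that whp, for all distinct $x,x'\in\mathcal C$,*
$$
Y_{xx'}\le(1-\varepsilon)g_{xx'}\ \Longrightarrow\ xx'\text{ is an edge}\ \Longrightarrow\ Y_{xx'}\le(1+\varepsilon)g_{xx'}.
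$$

By construction, edges with no inner endpoint have i.i.d. lengths with density $f$. Propositions 3.1–3.3 are proved in the Appendix.

## 4 Proof of Theorems 1.2 and 1.3

### 4.1 Outline of the proof

For fixed radius, the neighbourhoods of nodes 1 and 2 are whp disjoint and converge to two independent copies of the branching process [13]. Hence the two nodes are connected with probability at most $q^2+o(1)$. By Proposition 3.2 and the portmanteau theorem, it suffices to prove connection and the stated limits in $\widehat G$. We may allow an error probability $\delta_A+o(1)$, where $\delta_A\to0$ as $A\to\infty$.

Up to such an error, we show that the shortest route follows $\mathcal T^{(1)}$ to a hub, continues along a *middle part* of length $o(1)$ to a hub of $\mathcal T^{(2)}$, and then follows $\mathcal T^{(2)}$. Let $H^\circ$ be the number of edges in the middle part. Proposition 3.1 then gives
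$$
W_N=V^{(1)}+V^{(2)}+o_{\mathbb P}(1),\qquad H_N=K^{(1)}(t_y)+K^{(2)}(t_y)+H^\circ+O_{\mathbb P}(1).\tag{4.1}
$$
In CM the term $H^\circ$ is negligible (Section 4.2). In the simple models it satisfies its own central limit theorem, conditionally on the branching processes (Sections 4.3–4.5).

### 4.2 The configuration model

Put $\gamma=1/(\tau-1)$, $\omega=\log\log N$ and $y=N^\gamma/\omega$. Then $t_y^a=N^{1-2\gamma}\omega^{1-\alpha}$.

*A short connection.* Let $y_j=2^jy$, and let $J$ be the first index with $y_J\ge N^\gamma\omega^{-(1-\alpha)/2}$. Band $j$ consists of the fresh nodes with degree in $[y_j,2y_j)$. The expected band sizes decrease geometrically, and the one for $j=J$ tends to infinity. By Chebyshev's inequality, whp band $j$ has order $Ny_j^{1-\tau}$ nodes for every $1\le j\le J$. Split each band into two halves, one for each tree.

Consider the nodes in these bands together with the two first hubs. The number of edges between any two of them has polynomially large mean, and variance at most of the same order. So whp each such pair $x,x'$ is joined by at least $D_xD_{x'}/(2\mu N)$ edges. In particular, such a node of degree at least $y_j$ has at least $cy_j^{1-\alpha}=ct_{y_j}^{-a}$ edges to each half of band $j+1$. Two nodes of band $J$ are joined by at least $ct_y^{-a}$ edges.

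From each first hub, follow the shortest edge into each successive half-band, and finally take the shortest edge between the two nodes reached. As in Lemma 2.1, the total length is $O_{\mathbb P}(t_y)$, with a bound that does not depend on $A$. Therefore, with probability at least $1-\delta_A-o(1)$,
$$
W_N\le U^{(1)}+U^{(2)}+At_y.\tag{4.2}
$$

*The route passes through hubs.* Follow the shortest route from node 1 for as long as it uses tree edges, and call the last node $x$. Define $x'$ in the same way from node 2. The birth time of $x$ plus $\rho_x$ is at least $U^{(1)}$, and it equals $U^{(1)}+At_y$ if $x$ is inner. The same holds for $x'$. The part between $x$ and $x'$ has positive net length. Hence (4.2) forces $x$ and $x'$ to be hubs, and the middle part has length at most $At_y$.

*The middle part has few edges.* We count paths in $G$, which suffices by Proposition 3.2. With probability arbitrarily close to one, for large $C$,
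$$
\sum_iD_i^2\le CN^{2\gamma},\qquad\sum_iD_i\mathbf 1_{\{D_i\ge y\}}\le CNy^{-\alpha}.
$$
Fix such degrees and let $j\le\lceil\log^2N\rceil$. By (2.2), the expected number of $j$-edge paths of length at most $At_y$ between nodes of degree at least $y$ is at most
$$
\frac{(CNy^{-\alpha})^2(CN^{2\gamma})^{j-1}}{(L_N-2j)^j}F^{*j}(At_y)\le\omega^{2\alpha}\frac{(C'\omega^{1-\alpha})^j}{\Gamma(aj+1)}.
$$
The sum over $j\ge(\log N)^{1/4}$ tends to zero. For $j=\lceil\log^2N\rceil$ the bound tends to zero even after multiplication by $N^2$, which allows arbitrary endpoints and so excludes all longer paths.

Thus $H^\circ\le(\log N)^{1/4}$. Since $\log y=\gamma\log N-\log\omega$, Theorem 1.2 follows from (4.1) and Proposition 2.3. ∎

### 4.3 The core of a simple graph

We now consider the simple models. Put $s=(\tau-1)/2$, and note that $\alpha<s<1$. Choose $u_0\in\mathbb R$ and $c_g>0$ so that
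$$
p(\zeta)=c_g^{-1}g(e^{\zeta+u_0})e^{-s\zeta}
$$
is a probability density on $\mathbb R$ with mean zero. It is positive and bounded, and has exponential tails.

Let $w_*=(e^{u_0}\mu N)^{1/2}$. The *position* of a node of size $w$ is $z(w)=\log(w/w_*)$. For nodes $x,x'$ at positions $z,z'$,
$$
g_{xx'}=c_g\,e^{s(z+z')}p(z+z').\tag{4.3}
$$
Define $n$, $\ell$ and $t_*$ by
$$
n=2sc_DNw_*^{-2s}\asymp N^{(3-\tau)/2},\qquad\ell=\log n,\qquad c_gc_f\Gamma(a)\,t_*^a=1/n.
$$
Choose $y$ so that $t_y=\ell^{1/10}t_*$. Then $y\asymp\sqrt N\,\ell^{-(a+b)/10}$. By Proposition 3.1, whp all hubs have positions in $[z(y),0]$, and $|z(y)|=O(\log\ell)$.

*In the rest of Section 4 and in Section 5, lengths are measured in units of $t_*$.* We write $\varepsilon$ for $N^{-c}$, with $c$ decreased when necessary. The density of an edge length is then
$$
(1+O(\varepsilon))\frac{t^{a-1}}{c_gn\,\Gamma(a)},\qquad0<t\le2\ell.\tag{4.4}
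$$

These formulas lead to the *ideal core* $\mathcal K$. Its nodes are the points of a Poisson process on $[-\ell/10,\ell/10]$ with intensity $ne^{-2sz}dz$, together with finitely many deterministic *terminals*. Each pair of nodes is independently joined by at most one edge. For positions $z,z'$, an edge with length in $dt$ is present with probability
$$
\frac1n\,e^{s(z+z')}p(z+z')\,\frac{t^{a-1}}{\Gamma(a)}\,dt,\qquad0<t\le2\ell.
$$
The interior nodes of a path between terminals are required to be Poisson nodes. Put $\Lambda=\ell^{1/5}$.

**Proposition 4.1 (Crossing the core).** *Consider a bounded number of terminals with positions in $[z(y),0]$. The following statements hold uniformly in the positions and delays.*

*(a) Two given terminals are joined by a path of length at most $\ell+O_{\mathbb P}(\ell^{1/10})$.*

*(b) Split the terminals into two nonempty classes, and give each terminal a delay in $[0,\Lambda]$. The cost of a path from the first class to the second is its length plus the delays of its ends. The number $H^\circ$ of edges of the cheapest path satisfies*
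$$
\frac{H^\circ-\ell/a}{\sqrt\ell/a}\xrightarrow{d}\mathcal N.
$$

The proof is given in Section 5. We will often use the following consequence of Stirling's formula:
$$
\sum_{j\ge0}\frac{T^{aj}}{\Gamma(aj+1)}\le Ce^T,\qquad T\ge0.\tag{4.5}
$$

### 4.4 A priori bounds on excursions

An *excursion* is a self-avoiding path in $\widehat G$ between two nodes of $\mathcal T^{(1)}\cup\mathcal T^{(2)}$ that uses no tree edge and whose interior nodes are all fresh.

**Lemma 4.2.** *Whp the following hold.*

*(a) Every excursion has net length at least $\ell-(\log\ell)^2$.*

*(b) On every excursion between hubs of length at most $\ell+\Lambda$, all positions satisfy $|z|\le\ell/10-1$.*

**Proof.** For small $|\theta|$ and $1\le w\le\varepsilon N$, we have
$$
N\,\mathbb E\Bigl[g\Bigl(\frac{wD}{\mu N}\Bigr)e^{(s+\theta)z(D)}\Bigr]=(1+O(N^{-c}))\,c_gn\,e^{(s-\theta)z(w)}\int p(\zeta)e^{\theta\zeta}d\zeta.
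$$
Indeed, for the exact tail $c_Dx^{1-\tau}$ on $(0,\infty)$ this is an identity, by (4.3). The integrand is increasing in $D$, so we may integrate it by parts against the tail. The error $O(x^{1-\tau-\eta})$ in the tail then gives a relative error $O((w/N)^\eta)$, provided $\eta<s-|\theta|-\alpha$.

For small $\theta\ge0$ let $\Phi(z)=e^{sz-\theta|z|}=\min_\pm e^{(s\pm\theta)z}$. Since $p$ has mean zero, we obtain
$$
N\,\mathbb E\Bigl[g\Bigl(\frac{wD}{\mu N}\Bigr)\Phi(z(D))\Bigr]\le(1+C\theta^2+\varepsilon)\,c_gn\,\Phi(z(w)).\tag{4.6}
$$

We count paths using Proposition 3.3(b), and integrate out the sizes of successive fresh nodes using (4.6). By (4.4), $j$ edge lengths sum to at most $T\le2\ell$ with probability at most
$$
(1+\varepsilon)^j(c_gn)^{-j}\frac{T^{aj}}{\Gamma(aj+1)}.
$$
Take first $\theta=0$ and $j=\lceil\ell^2\rceil$. The expected number of $j$-edge paths of fresh nodes with length at most $2\ell$ is at most $N^C(2\ell)^{aj}/\Gamma(aj+1)=o(1)$. So only paths with $O(\ell^2)$ edges matter, and for these the factors $1+\varepsilon$ are negligible.

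(a) By Proposition 3.3(a), every excursion has an interior node. If (a) fails, then some excursion has end edges of net length at most $\ell$, and its other edges have total length at most $T=\ell-(\log\ell)^2$.

For this net length, Proposition 3.1 gives $\xi\le N^{\alpha/2}\ell^{O(1)}$ whp. Hence $\xi\,\mathbb E[D;D>w_*\ell^C]\to0$ for large $C$. So whp no edge of net length at most $\ell$ leads from an inner node to a position above $C\log\ell$. For $z=z(D_x)\le C\log\ell$,
$$
\xi D_x/N\le\ell^{O(1)}e^z/n\le\ell^{O(1)}e^{sz}/n.
$$
By (4.3) and (4.4), an end edge at a hub obeys the same final bound. Also $N\,\mathbb E[e^{2sz(D)};D\le N]\le Cn\ell$. By (4.6) with $\theta=0$ and (4.5), the expected number of offending excursions is at most
$$
\ell^{O(1)}n^{-2}\cdot n\ell\cdot e^T=\ell^{O(1)}e^{-(\log\ell)^2}\to0.
$$

(b) Fix a small $\theta>0$. For a hub $x'$ and a node $x$ at position $z$, (4.3) gives $g_{xx'}\le\ell^{O(1)}\Phi(z)$. Mark a node with $|z|>\ell/10-1$, and apply (4.6) from both ends towards it. Since $N\,\mathbb P(z(D)\ge i)\le Cne^{-2si}$ for all $i$,
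$$
N\,\mathbb E\bigl[\Phi(z(D))^2;\ |z(D)|>\ell/10-1\bigr]\le C_\theta\,ne^{-\theta\ell/5}.
$$
By (4.5), the expected number of offending excursions is at most
$$
\ell^{O(1)}n^{-1}e^{-\theta\ell/5}e^{(1+C\theta^2)(\ell+\Lambda)}.
$$
This tends to zero when $\theta$ is small enough. ∎

### 4.5 Evaluating the limit

*Comparison with the ideal core.* By the quantile coupling, each large fresh size equals $\widetilde D(1+O(\widetilde D^{-\eta}))$, where $\widetilde D$ has the exact tail $c_Dx^{1-\tau}$. The *core* of $\widehat G$ consists of the hubs, the fresh nodes with $|z(\widetilde D)|\le\ell/10$, and the edges of length at most $2\ell$ between these nodes. The hubs are its terminals, with one class for each tree. The delay of a hub of $\mathcal T^{(i)}$ is its birth time minus $U^{(i)}$, which is at most $A\ell^{1/10}\le\Lambda$.

Let $\mathcal K^\pm$ be $\mathcal K$ with the node intensity and the edge probabilities multiplied by $1\pm\varepsilon$. The number of fresh nodes lies whp between Poisson variables with means $(1\pm\varepsilon)N$. Concavity gives $g(\lambda x)\le\lambda g(x)$ for $\lambda\ge1$. So, by Proposition 3.3(c), (4.3) and (4.4), there is a coupling in which whp both the core and $\mathcal K$ lie between $\mathcal K^-$ and $\mathcal K^+$. In this coupling $\mathcal K^-$ arises from $\mathcal K^+$ by deleting each edge and each Poisson node independently with probability $O(\varepsilon)$.

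By Proposition 4.1(a), the cheapest path in $\mathcal K^+$ whp has length at most $2\ell$. The path count in Lemma 4.2 then shows that it has $O(\ell^2)$ edges, so it whp survives in $\mathcal K^-$. Therefore the core and $\mathcal K$ whp have the same cheapest path.

*Identification of the shortest route.* Apply Proposition 4.1(a) to the two first hubs, whose delays are zero. With probability at least $1-\delta_A-o(1)$,
$$
W_N\le U^{(1)}+U^{(2)}+\ell+\tfrac12A\ell^{1/10}.\tag{4.7}
$$
The shortest route consists of tree edges and some number $j\ge1$ of excursions. Let $x$ be the start of the first excursion and $x'$ the end of the last. Let $i\in\{0,1,2\}$ be the number of inner nodes among $x,x'$. As in Section 4.2, Lemma 4.2(a) gives
$$
W_N\ge U^{(1)}+U^{(2)}+iA\ell^{1/10}+j\bigl(\ell-(\log\ell)^2\bigr).
$$
Together with (4.7), this forces $i=0$ and $j=1$. By Lemma 4.2(b) the single excursion lies in the core, and so it is the cheapest path there.

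Thus (4.1) holds, and Proposition 4.1(b) applies to $H^\circ$ conditionally on the two branching processes. Finally,
$$
\log y=\tfrac12\log N+O(\log\log N),\qquad\ell=\tfrac{3-\tau}2\log N+O(1).
$$
Theorem 1.3 now follows from Proposition 2.3. ∎

## 5 Proof of Proposition 4.1

The main point is that the probability that a given path is optimal depends, up to a negligible error, only on its total length and on short pieces at its two ends. Given these, the number of edges is Gaussian under the path-counting measure. We never need to compute the probability of optimality itself.

### 5.1 The path measure

Describe a path by its positions $z_0,\dots,z_k$ and edge lengths $t_1,\dots,t_k$. Put
$$
T_i=t_1+\dots+t_i,\qquad T=T_k,\qquad\sigma_i=\min(T_i,T-T_i).
$$
For fixed end positions, define a measure on paths with any number $k\ge1$ of edges and with interior positions in $\mathbb R$:
$$
\nu(d\pi)=\frac{e^{s(z_0+z_k)}}n\prod_{i=1}^kp(z_{i-1}+z_i)\frac{t_i^{a-1}}{\Gamma(a)}\,dt_i\prod_{i=1}^{k-1}dz_i.
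$$
Restrict for the moment to paths with $T\le2\ell$ that stay in $[-\ell/10,\ell/10]$. By the Mecke formula [15, Chapter 4], $\nu$ is the intensity of such paths in $\mathcal K$. Given such a path, the graph is distributed as $\mathcal K$ with the nodes of the path added and the edges of the path prescribed.

Let $p_k(z,z')$ be the $k$-step transition density of the chain $z_i=\zeta_i-z_{i-1}$, where the $\zeta_i$ are i.i.d. with density $p$. Then
$$
\nu(k\text{ edges},\ T\in dT)=\frac{e^{s(z_0+z_k)}}n\,p_k(z_0,z_k)\,\frac{T^{ak-1}}{\Gamma(ak)}\,dT.\tag{5.1}
$$
Since $p_k\le\sup p$, (4.5) gives
$$
\nu(T\le T^*)\le C\exp\{s(z_0+z_k)+T^*-\ell\}.\tag{5.2}
$$

We need two standard estimates. The first is the local limit theorem for bounded densities [10, XV.5], applied to the differences $\zeta_{2i}-\zeta_{2i-1}$. For some $c_p>0$, it gives $p_k(z,z')=(c_p+o(1))k^{-1/2}$ uniformly for $|z|+|z'|=o(\sqrt k)$.

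The second is Stirling's formula. As $T\to\infty$, the weights $e^{-T}T^{ak-1}/\Gamma(ak)$ have total mass tending to $1/a$. They are asymptotically normal in $k$, with mean $T/a$ and variance $T/a^2$, and the range $k<T/(2a)$ has exponentially small mass. Combining the two estimates gives:

**(G)** *Uniformly for $|z|+|z'|=o(\sqrt T)$, the weights $p_k(z,z')T^{ak-1}/\Gamma(ak)$ have total mass of order $e^T/\sqrt T$. After normalization, they are asymptotically normal in $k$ with mean $T/a$ and variance $T/a^2$.*

Call a path *$r$-good* if $k\le\ell^2$ and $|z_i|\le\sigma_i/40+r$ for all $i$. If $r\le\ell/20$ and $T\le2\ell$, an $r$-good path stays in $[-\ell/10,\ell/10]$.

**Lemma 5.1.** *Suppose that the end positions are $O(\log\ell)$, that $T^*\le2\ell$, and that $(\log\ell)^2/4\le r\le\ell/20$. Then*
$$
\nu(T\le T^*,\ \text{not $r$-good})\le e^{T^*-\ell-cr}.
$$

**Proof.** Paths with $k>\ell^2$ have mass at most $e^{-\ell^2}$, by (5.1).

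Let $\mathbf P$ be the law of the chain $(z_i)$ started at $z_0$, together with independent Gamma$(a,1)$ variables $t_i$. Let $E_i$ be an event that depends on the first $i$ steps. On these steps, the product in the definition of $\nu$ is $e^{T_i}$ times the density of $\mathbf P$. The remaining steps contribute at most $Ce^{T^*-T_i}$. Hence
$$
\nu(T\le T^*,\ k>i,\ E_i)\le\ell^{O(1)}e^{T^*-\ell}\,\mathbf P(E_i).\tag{5.3}
$$
For a small fixed $\theta>0$,
$$
\mathbf E\,e^{\theta(|z_i|-T_i/40)}\le2e^{\theta|z_0|}\bigl[(1+C\theta^2)(1+\theta/40)^{-a}\bigr]^i\le\ell^{O(1)}.
$$
Thus $\mathbf P(|z_i|>T_i/40+r)\le\ell^{O(1)}e^{-\theta r}$. Sum over $i\le\ell^2$, and repeat the argument from the other end of the path. ∎

### 5.2 Proof of Proposition 4.1(a)

Put $\Lambda_0=(\log\ell)^2$. We first reach many nodes with positions in $[0,1]$ from each terminal, and then connect two of them.

*Reaching many nodes.* We explore by exposing all neighbours of one node at a time. Every edge probability is $O(\ell^a/n)$. So after $n^{o(1)}$ exposures, the unseen nodes still form a Poisson process with at least $1-n^{-1/2}$ times the original intensity.

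Consider a node with position in $[-i,-i+1]$, where $i\ge1$. The number of its unseen neighbours in $[-i+1,-i+2]$ within length $u$ is Poisson, with mean at least $ce^{-(1-\alpha)i}u^a$. Always take the nearest of them. Starting from a terminal, we reach $[0,1]$ with total length
$$
O_{\mathbb P}\bigl(e^{(1-\alpha)|z(y)|/a}\bigr)=O_{\mathbb P}(\ell^{1/10}).
$$

A node in $[0,1]$ has two unseen neighbours in $[0,1]$ within length $\ell^{1/100}$, except with probability $\exp(-c\ell^{a/100})$. So whp we can continue from both sides with binary trees of depth $O(\Lambda_0)$, each with at least $M=\lceil e^{2\Lambda_0}\rceil$ leaves. The extra length is $o(\ell^{1/10})$.

*Connecting two leaves.* Form $M$ disjoint pairs, each with one leaf from either side, and regard the leaves as terminals in a new copy of $\mathcal K$. We show that whp some pair is joined by a path of length at most $T^*=\ell-\Lambda_0$ with at most $\ell^2$ edges. Such a path whp survives the deletion of each Poisson node with probability $n^{-1/2}$, so this completes the proof.

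Take $r=\Lambda_0/4$. For the $i$th pair, let $\nu_i$ be the mass of the $r$-good paths of length at most $T^*$. Let $X_i$ indicate that the shortest path for this pair is one of them. By (G) and Lemma 5.1,
$$
\nu_i\ge ce^{-\Lambda_0}/\sqrt\ell,
$$
so $\sum_i\nu_i\to\infty$.

Suppose that such a path $\pi$ is present but is not the shortest. Then two of its nodes, with indices $j$ and $j'$, are joined off $\pi$ by a path shorter than
$$
|T_j-T_{j'}|\le T^*-\sigma_j-\sigma_{j'}.
$$
By (5.2) and goodness, this has probability at most $C\ell^4e^{2r-\Lambda_0}=o(1)$. Hence $\mathbb EX_i=(1-o(1))\nu_i$.

Now suppose that a path of length at most $T^*$ for another pair $i'$ meets $\pi$. Cut it at its first and last meeting points. This gives two internally disjoint paths from the terminals of pair $i'$ to $\pi$, of total length at most $\ell$. Splitting their lengths into unit intervals and using (5.2), their expected number is at most
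$$
\ell^{O(1)}e^{2s\ell/10}e^{\ell-2\ell}\le e^{-\ell/2}.
$$
Therefore $\mathbb EX_iX_{i'}\le\nu_i(\nu_{i'}+e^{-\ell/2})=(1+o(1))\nu_i\nu_{i'}$. By Chebyshev's inequality, $\sum_iX_i>0$ whp. ∎

### 5.3 Proof of Proposition 4.1(b)

Let $\nu$ now be summed over the pairs of terminals from different classes. By (5.2) and part (a), the length of the cheapest path whp lies in
$$
I=[\ell-\Lambda,\ \ell+3\Lambda].
$$
The paths with $T\in I$ have total mass at most $\ell^{O(1)}e^{3\Lambda}$.

Put $r=\ell^{3/10}$ and $R=\lceil\ell^{2/5}\rceil$, so that $\Lambda\ll r\ll R\ll\sqrt\ell$. Paths with $T\in I$ and $k<2R+2$ have mass $n^{-1+o(1)}$ by (5.1), and we discard them. The *ends* of any other path are its first $R$ and its last $R$ edges, with their lengths and nodes. Its remaining nodes are *middle nodes*. The ends are *typical* if
$$
T_R,\ T-T_{k-R}\in[aR/2,\,2aR],\qquad|z_R|,\ |z_{k-R}|\le R.
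$$
By Lemma 5.1, (5.3) and Chernoff's bound, the paths with $T\in I$ that are not $r$-good or have atypical ends have mass at most
$$
\ell^{O(1)}e^{3\Lambda}\bigl(e^{-cr}+e^{-cR}\bigr)=o(1).\tag{5.4}
$$

Add a path $\pi$ to $\mathcal K$ as in the Mecke formula. Let $P(\pi)$ be the probability that no path is cheaper than $\pi$. Let $\bar P(\pi)$ be the probability that no path avoiding the middle nodes of $\pi$ is cheaper than $\pi$. Then $\bar P(\pi)$ depends only on $T$ and on the ends of $\pi$.

**Claim.** *If $\pi$ is $r$-good, has typical ends and has $T\in I$, then $0\le\bar P(\pi)-P(\pi)\le e^{-aR/5}$.*

To prove this, suppose that a cheaper path passes through the middle node of $\pi$ with index $j$. Cut both paths at that node. One half of the competitor is cheaper than the corresponding half of $\pi$. By symmetry we may assume that it is the first half. Its length is then at most
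$$
T_j+\Lambda\le T+\Lambda-aR/2.
$$

Give the $i$th node of $\pi$ the potential $T_i$. If the competitor starts at a different terminal, give that terminal the value $\sigma=0$, and as potential its delay minus the initial delay of $\pi$. Cut the first half of the competitor at the nodes of $\pi$. The length of this half is less than its total gain in potential, so the same holds for one of the pieces. That piece is not an edge of $\pi$.

Let the endpoints of the piece have positions $z,z'$ and values $\sigma,\sigma'$. Its length is at most $T+\Lambda-\sigma-\sigma'$. Averaging our two bounds, its length is at most
$$
\ell+4\Lambda-\frac{\sigma+\sigma'}2-\frac{aR}4.
$$
Goodness gives $s(z+z')\le(\sigma+\sigma')/2+2r$. By (5.2), such a piece exists with probability at most $C\ell^4e^{2r+4\Lambda-aR/4}$. This proves the Claim.

By the Mecke formula, (5.4) and the Claim, uniformly over sets $S$ of integers,
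$$
\mathbb P(H^\circ\in S)=\int\mathbf 1\{k\in S,\ T\in I,\ \text{typical ends}\}\,\bar P(\pi)\,\nu(d\pi)+o(1).\tag{5.5}
$$
Fix $T$ and the ends, and integrate out the middle. The only dependence on $k$ that remains is the factor
$$
p_{k-2R}(z,z')\,\frac{(T')^{a(k-2R)-1}}{\Gamma(a(k-2R))}.
$$
Here $z,z'$ are the innermost positions of the two ends, and $T'$ is $T$ minus the lengths of the ends. We have $|z|,|z'|\le R$ and $T'=\ell+O(R)$, where $R=o(\sqrt\ell)$.

Take $S=\{k:k\le(\ell+x\sqrt\ell)/a\}$. By (G), the integral in (5.5) equals $\mathbb P(\mathcal N\le x)+o(1)$ times the same integral with $S=\mathbb Z$. The latter integral is $1+o(1)$, by (5.5) itself. ∎

## Appendix: Proof of Propositions 3.1–3.3

### A.1 Proof of Proposition 3.1

Write $t=t_y$. By (S1) and (2.1), for $k\ge1$ and small $v$,
$$
\mathbb P(D_{x_k}<y\mid V_k=v)\le C(v/t)^a,\qquad\mathbb E[D_{x_k}+B_{x_k}\mid V_k=v]\le C/\psi(v).\tag{A.1}
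$$

(a) By (A.1) the ray contains a hub, so $U<V$. Lemma 2.1, applied to the first hub, gives $V-U=O_{\mathbb P}(t)$. For the remaining bounds we drop the conditioning on survival, which changes probabilities by a factor of at most $1/q$.

In the process without descendants of hubs, the non-root sizes are i.i.d. in order of birth. Fix $M$. Up to the $\lceil My^\alpha\rceil$th birth there are therefore $O_{\mathbb P}(1)$ hubs, and the total size is $O_{\mathbb P}(y)$. At that time, the compensator of the number of births has expectation at most $\lceil My^\alpha\rceil$.

For IRG, this compensator is the sum of $D_xF(\text{age of }x)$ over the non-hubs. In the other models, each unborn child of $x$ contributes $-\log(1-F(\text{age of }x))\ge F(\text{age of }x)$. So, at any time by which $O_{\mathbb P}(y^\alpha)$ births have occurred,
$$
\sum_{x\text{ non-hub}}D_xF(\text{age of }x)=O_{\mathbb P}(y^\alpha).
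$$

Consider a stopping time with this property that is at most $V+o(1)$. We bound the conditional expected number of children born to the current non-hubs within the next $u=o(1)$ time units. The parents whose age exceeds a median of $F$ lie in an almost surely finite set that does not depend on $y$, so they contribute $O_{\mathbb P}(1)$. By (2.2), the other parents contribute at most
$$
2\sum_xD_xF(\text{age of }x+u)=O_{\mathbb P}(y^\alpha+yu^a).
$$

This applies at time $U$, because the number of births up to $U$ is dominated by a geometric variable with mean $O(y^\alpha)$. Taking $u=At$, the non-hubs present at time $U$ have $O_{\mathbb P}(y^\alpha)$ further children before the horizon. By (2.1) and (2.2), each of these children has on average at most
$$
\sum_j(Cy^{1-\alpha})^jF^{*j}(At)=O(1)
$$
descendants in $\mathcal T$. Hence $|\mathcal T|=O_{\mathbb P}(y^\alpha)$, and all the bounds above apply at the horizon as well.

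(b) The horizon is at most $V+At$. Fix a small $v_0$ and a large $M\ge A^2$. We classify the hubs of $\mathcal T$ by the last ray node $x_k$ on their line of ancestors.

*Case 1: $k=0$ or $V_k>v_0$.* There are finitely many such $k$. Each subtree that leaves the ray at one of them explodes strictly after time $V$, if at all. So for small $t$, their members born by time $V+At$ lie in a fixed finite set. For large $y$ this case gives no hub.

*Case 2: $k\ge1$ and $V_k=v\in(Mt,v_0]$.* By (A.1), $x_k$ has size at least $y$ with probability at most $C(t/v)^{a+b}$.

Consider an unconditioned child of an individual born at time 0. Let $E$ be the event that this child or one of its descendants has size at least $y$ and is born by time $v+At$. Put $u=\sqrt{v/t}$. Given $E$, Lemma 2.1 shows that the subtree explodes by time $v+(A+u)t$ with probability at least $1-Ce^{-cu^a}\ge1/2$. In particular $\mathbb P(E)\le2\psi(3v)$. By Lemma 2.2,
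$$
\mathbb P(E,\text{ no explosion by }v)\le\psi\bigl(v+(A+u)t\bigr)-\psi(v)+C\psi(3v)e^{-cu^a}\le C\psi(v)\sqrt{t/v}.
$$
By (S2) and (A.1), the subtrees leaving the ray at $x_k$ contain a hub of $\mathcal T$ with probability at most $C\sqrt{t/v}$.

Below $v_0$, each step of the chain $(V_k)$ reduces it by at least half with probability bounded away from zero. So the chain visits each dyadic interval $O(1)$ times on average. Summing over $k$, this case gives a hub with probability $O(M^{-c})$.

*Case 3: $k\ge K(Mt)$.* By (A.1), the node $x_{K(t/M)}$ has size at least $y$, except with probability $O(M^{-a})$. So we may assume that $k\le K(t/M)$. By Proposition 2.3 there are $O_{\mathbb P}(1)$ such indices, and all are within $O_{\mathbb P}(1)$ of $K(t)$.

If $x_k$ is inner, the expected number of hubs of $\mathcal T$ that leave the ray at $x_k$ and lie $j$ generations below it is at most
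$$
Cy\,(Cy^{1-\alpha})^{j-1}\,y^{-\alpha}\,F^{*j}\bigl((M+A)t\bigr)\le\frac{C_{M,A}^{\,j}}{\Gamma(aj+1)}.
$$
This is summable in $j$. Letting $y\to\infty$ and then $M\to\infty$ proves (b). ∎

### A.2 A switching lemma

This lemma is needed only for UG. Let $\mathcal G$ be uniform among the simple graphs with degrees $(d_i)$ that avoid a given set of forbidden pairs, and suppose that such graphs exist. Put $M=\sum_id_i$. For a node $v$, let $\Delta(v)$ be the total degree of $v$, its neighbours and its forbidden partners.

**Lemma A.1.** *Suppose that always $\Delta(v)\le\delta M$ for all $v$, where $\delta$ is small. For an allowed pair $ij$ with $d_id_j>0$, the odds $o_{ij}=\mathbb P(ij\in\mathcal G)/\mathbb P(ij\notin\mathcal G)$ satisfy*
$$
o_{ij}=(1+O(\delta))\frac{d_id_j}M,\qquad o_{ij}\ge\frac{d_id_j}M\Bigl(1-\frac2M\,\mathbb E[\Delta(u)+\Delta(v)\mid ij\notin\mathcal G]\Bigr).
$$
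*Here $u$ and $v$ are uniformly chosen neighbours of $i$ and $j$, respectively.*

**Proof.** A switching removes the edges $ij,uu',vv'$ and adds $iu,jv,u'v'$. The added pairs must be allowed non-edges, and the six nodes must be distinct, except that $u=v$ is permitted.

In a graph containing $ij$ there are $M^2$ choices of oriented edges $(u,u')$ and $(v,v')$, and $O(\delta M^2)$ of them are invalid. In a graph not containing $ij$, a reverse switching is specified by a neighbour $u$ of $i$, a neighbour $v$ of $j$, and an oriented edge $(u',v')$. There are $d_id_jM$ choices. Given $u$ and $v$, at most $2\Delta(u)+2\Delta(v)$ oriented edges are invalid. Double counting gives both claims. ∎

We record some facts about the sizes in $\widehat G$. By Proposition 3.1 and the stable limit theorem, with $\gamma=1/(\tau-1)$ and $\vartheta=3\alpha/4$,
$$
\max_iD_i+|L_N-\mu N|=O_{\mathbb P}(N^\gamma),\qquad\sum_iD_i^{1+\vartheta}=O_{\mathbb P}(N).\tag{A.2}
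$$
By Hölder's inequality, whp any $1+\max_iD_i$ nodes have total size at most $N^{1-c}$. The same bound holds for the total size of the set $\mathcal C$ in Proposition 3.3.

Since all degrees are at least 1, the Erdős–Gallai inequalities follow, so UG exists whp. Moreover, Lemma A.1 applies to UG with $\delta=N^{-c}$ after conditioning on $o(N)$ edges, and on any non-edges within $\mathcal C$. One uses the residual degrees and forbids the pairs already revealed.

### A.3 Proof of Proposition 3.3

(a) The first claim follows from (A.2). The expected number of new edges between nodes of the trees, counted before erasure in ECM, is $O_{\mathbb P}(y^2/N)=o_{\mathbb P}(1)$. For UG this uses Lemma A.1.

(b) For IRG the edges are independent. Conditioning the pair formed by an inner node $x'$ and a fresh node $x$ divides its probabilities by $1-g(D_xD_{x'}/L_N)F(\rho_{x'})$. Whp this is at least $1/2$ for all such pairs, because the inner nodes with $F(\rho_{x'})>1/2$ have sizes $O_{\mathbb P}(1)$.

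For UG, apply Lemma A.1 to one edge at a time. For ECM, pair the free stubs of the nodes of the path in order. Each pairing hits the next node $x'$ with probability at most $(1+N^{-c})D_{x'}/\mu N$. So the stubs of $x$ hit $x'$ with probability at most $(1+\varepsilon)(1-e^{-D_xD_{x'}/\mu N})$.

In both UG and ECM, a specified stub of an inner node is attached to $x$ with conditional probability at most $2D_x/L_N$. Multiply by the probability that the net length of its edge is at most $u$, and sum over the stubs. This gives the factor $C\xi(u)D_x/N$.

(c) For IRG this follows from (A.2) and the concavity of $g$.

In UG and ECM we reveal the edges within $\mathcal C$ sequentially. Since $\mathcal C$ has total degree at most $N^{1-c}$, Chernoff's bound shows that whp no node of $\mathcal C$ uses more than a fraction $N^{-c/2}$ of its stubs within $\mathcal C$. For UG, Lemma A.1 then shows that each successive pair is an edge with conditional probability $(1+O(N^{-c/2}))g_{xx'}$, which gives the coupling.

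For ECM, process the nodes of $\mathcal C$ in order, and pair all free stubs of each. Choose $\varepsilon'=N^{-c'}$ with $c'$ small. Whp, the number of pairings made by each $x$ lies between Poisson variables with means $(1\pm\varepsilon')D_x$. Each pairing hits a later node $x'\in\mathcal C$ with probability between $(1-\varepsilon')D_{x'}/\mu N$ and $(1+\varepsilon')D_{x'}/\mu N$, and the upper bounds sum to less than one. Drive the pairings by i.i.d. uniform variables. By Poisson splitting, the edge multiplicities then lie between nested Poisson variables with means $(1\pm\varepsilon')^2D_xD_{x'}/\mu N$, which are independent over pairs. This proves (c). ∎

### A.4 Proof of Proposition 3.2

Say that a weighted graph *realizes* a pair of stopped trees if it contains them, with the prescribed sizes and lengths, and every other edge $xx'$ is longer than $\rho_x+\rho_{x'}$. A graph realizes at most one pair. Indeed, the trees can be recovered by growing shortest paths from nodes 1 and 2 and stopping at hubs.

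It follows that
$$
\mathbb P(G\in\mathcal E)\ge q^2\,\mathbb E[\mathcal R;\ \widehat G\in\mathcal E].
$$
Here $\mathcal R$ is the ratio of the density of $G$ to the density of the glued construction, taken without the conditioning on survival. It suffices to show that $\mathcal R\ge1-o_{\mathbb P}(1)$.

Let $m=O_{\mathbb P}(y^\alpha)$ be the number of tree edges. Since $y^\alpha=o(N^{1-\gamma})$ and $\gamma>1/2$, (A.2) gives
$$
\mathcal R_0:=\prod_{i=1}^m\frac{\mu(N-1-i)}{L_N}=1+o_{\mathbb P}(1).
$$

*CM and ECM.* The $m$ prescribed pairs of stubs occur with probability at least $L_N^{-m}$. The choice of the stub through which each non-root is entered accounts for the size-biasing.

The factors $1-F(\rho_x)$ for the unused stubs of inner nodes are the same in the two densities, except where two such stubs are paired with each other. Such a pair $xx'$ contributes the ratio
$$
\frac{1-F(\rho_x+\rho_{x'})}{(1-F(\rho_x))(1-F(\rho_{x'}))}\ge1-F(\rho_x+\rho_{x'}).
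$$
Thus $\mathcal R\ge\mathcal R_0\bigl(1-\sum F(\rho_x+\rho_{x'})\bigr)$, where the sum is over these pairs. By (2.2) and Proposition 3.1, the conditional mean of the sum is $O_{\mathbb P}(y\cdot y^\alpha/N)=o_{\mathbb P}(1)$. This proves the result for CM. The result for ECM follows by applying the erasure to both graphs.

*UG.* Whp no two unused stubs of the trees are paired. It remains to show that the prescribed pairs of stubs occur with probability at least $(1-o_{\mathbb P}(1))L_N^{-m}$.

Reveal them one at a time, and apply Lemma A.1 to the next tree edge $ij$. By the first estimate in that lemma, the neighbour $u$ of $i$ equals $w$ with probability at most $CD_w/N$. Given this, another node $w'$ is adjacent to $w$ with probability at most $C(D_wD_{w'}/N)^\vartheta$. The nodes of the trees have total degree $O_{\mathbb P}(y)$. So, by (A.2), uniformly over the tree edges,
$$
\frac1M\,\mathbb E[\Delta(u)+\Delta(v)\mid ij\notin\mathcal G]=O_{\mathbb P}\bigl(y/N+N^{-\vartheta}\bigr).
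$$
Since $m=O_{\mathbb P}(N^{\alpha/2})$, these errors sum to $o_{\mathbb P}(1)$. Passing from odds to probabilities costs a total relative error $O(\sum_{ij}D_iD_j/N)=O_{\mathbb P}(y^2/N)$. Prescribing the two stubs divides each probability by $d_id_j$, and the required bound follows.

*IRG.* Put $u_{xx'}=g(D_xD_{x'}/L_N)F(\rho_x+\rho_{x'})$. Then
$$
\mathcal R=\mathcal R_0\prod_{\text{tree edges}}\frac{g(D_xD_{x'}/L_N)}{D_xD_{x'}/L_N}\cdot\exp\Bigl\{\sum_xD_xF(\rho_x)\Bigr\}\prod_{\text{other pairs}}(1-u_{xx'}).
$$
The first product is $1-O_{\mathbb P}(y^2/N)$. Since $g(x)\le x$,
$$
\sum u_{xx'}\le\sum_xD_xF(\rho_x)+O_{\mathbb P}(y^2/N).
$$
Finally, $N\,\mathbb E\min(1,wD/N)^2\le Cw(w/N)^\alpha$, so Proposition 3.1 gives
$$
\sum u_{xx'}^2=O_{\mathbb P}\bigl((y^2/N)^\alpha\bigr)=o_{\mathbb P}(1).
$$
Using $\log(1-u)\ge-u-u^2$ for $u\le1/2$, we conclude that $\mathcal R\ge1-o_{\mathbb P}(1)$. ∎
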